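\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\linj}{\mathrm{el}}
\newcommand{\rinj}{\mathrm{er}}
\newcommand{\comm}{\mathrm{c}}
\newcommand{\cl}[1]{\mathcal{#1}}

\begin{document}

\title[Operator Systems and the Kirchberg Conjecture]{A Short Proof of the Operator System Equivalents of the Kirchberg Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kavruk, Paulsen, Todorov and Tomforde showed that the Kirchberg conjecture is equivalent to each of three statements about operator systems, one of which is that (min,er)-nuclearity implies (el,c)-nuclearity. We give a short proof of their theorem. Apart from the formal properties of the tensor products in the statement, its tools are the theorems of Stinespring and Arveson and weak* compactness.
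\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a direct proof of the theorem of Kavruk, Paulsen, Todorov and Tomforde \cite[Theorem~9.1]{kptt2} which expresses the Kirchberg conjecture in terms of operator systems. The conjecture \cite{ki93} asserts that $C^*(F_\infty)$ has the weak expectation property (WEP). The theorem gives three equivalent assertions: that $(\min,\rinj)$-nuclearity implies $(\linj,\comm)$-nuclearity; that $\cl S\otimes_{\min}\cl S=\cl S\otimes_{\comm}\cl S$ whenever $\cl S$ is $(\min,\rinj)$-nuclear; and that the operator system local lifting property (OSLLP) implies the double commutant expectation property (DCEP). We prove it, for arbitrary operator systems, in Section~\ref{s_kc}.

The original proof begins by characterizing the DCEP and the OSLLP through tensor identities \cite[Theorems 7.1, 7.3, 7.6, 8.1 and 8.5]{kptt2}. This requires operator system quotients, complete proximinality, exactness of the maximal tensor product, duals, biduals and universal C*-algebras. The proof also quotes two theorems of Kirchberg: the tensor criterion for the WEP \cite{ki93}, and the uniqueness of the C*-norm on $C^*(F)\otimes\cl B(H)$ for a free group $F$ \cite{ki94}. The second of these has simpler proofs, due to Pisier \cite{pi}, Farenick and Paulsen \cite{fp}, and Han \cite{han}. However, the later forms of the equivalence in \cite[Section~5]{ka} and \cite{han} still draw on the characterizations in \cite{kptt2}.

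We assume none of these results, and two observations make this possible. First, quotients enter the implication from the conjecture to $(\linj,\comm)$-nuclearity only in order to transfer an identity from $C^*(F)$ to other tensor factors. The transfer is unnecessary if one extends completely positive maps into the double commutants of their ranges, because such an extension serves every commuting second factor at once. We construct these extensions in Section~\ref{s_ext}, and the same construction leads back from the tensor identities to the conjecture. Second, the statement about the OSLLP can be compared with the conjecture by composing maps, with no tensor products at all. The part of Kirchberg's uniqueness theorem that is still needed concerns only the span of the free generators, and is proved in Section~\ref{s_free}.

The individual techniques are known, and we give their sources where they occur. The contribution of this paper is the shorter route to the theorem.

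\section{Preliminaries}\label{s_prel}

All C*-algebras, $*$-homomorphisms and inclusions of operator systems are unital. Completely positive maps need not be. Our reference for standard facts is \cite{pa}. An operator system is {\bf injective} if completely positive maps into it extend from any operator system to any larger one. By Arveson's theorem \cite{ar}, $\cl B(H)$ is injective. We write $I(\cl S)$ for the injective envelope of $\cl S$; thus $I(\cl B(H))=\cl B(H)$, and each $M_m(I(\cl S))$ is injective.

We recall the tensor products of \cite{kptt1}. If $\cl S\subseteq\cl B(H_1)$ and $\cl T\subseteq\cl B(H_2)$, then the {\bf minimal} tensor product $\cl S\otimes_{\min}\cl T$ has the matrix order inherited from $\cl B(H_1\otimes H_2)$. It does not depend on the inclusions, and tensor products of unital completely positive maps are completely positive for it. The cones of the {\bf maximal} tensor product $\cl S\otimes_{\max}\cl T$ are obtained by Archimedeanization from the cones of all matrices $\alpha(U\otimes P)\alpha^*$, where $U$ and $P$ are positive matrices over $\cl S$ and $\cl T$, and $\alpha$ is a scalar matrix.

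For maps $\phi:\cl S\to\cl B(H)$ and $\psi:\cl T\to\cl B(H)$, put $(\phi\cdot\psi)(s\otimes t)=\phi(s)\psi(t)$. A matrix is positive in the {\bf commuting} tensor product $\cl S\otimes_{\comm}\cl T$ if its image under $\phi\cdot\psi$ is positive whenever $\phi$ and $\psi$ are completely positive and have commuting ranges. The tensor products $\linj$ and $\rinj$ are induced by the inclusions
$$
\cl S\otimes_{\linj}\cl T\subseteq I(\cl S)\otimes_{\max}\cl T,
\qquad
\cl S\otimes_{\rinj}\cl T\subseteq \cl S\otimes_{\max}I(\cl T).
$$
The flip $s\otimes t\mapsto t\otimes s$ preserves $\min$, $\comm$ and $\max$, and so it interchanges $\linj$ and $\rinj$. Writing $\tau_1\leq\tau_2$ when every $\tau_2$-positive matrix is $\tau_1$-positive, we have from \cite{kptt1} the order
\begin{equation}\label{eq_order}
\min\ \leq\ \linj,\ \rinj\ \leq\ \comm\ \leq\ \max.
\end{equation}
In particular, for completely positive $\phi$ and $\psi$ with commuting ranges, $\phi\cdot\psi$ is completely positive on $\cl S\otimes_{\max}\cl T$. One calls $\cl S$ {\bf $(\tau_1,\tau_2)$-nuclear} if $\cl S\otimes_{\tau_1}\cl T=\cl S\otimes_{\tau_2}\cl T$ for all operator systems $\cl T$.

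Throughout, $\cl C=C^*(F_\infty)$ is the full C*-algebra of the free group on $g_1,g_2,\dots$, and
$$
\cl E={\rm span}\{1,g_i,g_i^*: i\geq1\}\subseteq\cl C.
$$
We fix the universal representation $\cl C\subseteq\cl B(K)$, so that $\cl E''=\cl C''=\cl C^{**}$. To say that $\cl C$ has the {\bf WEP} is to say that some completely positive map $\cl B(K)\to\cl C^{**}$ fixes every element of $\cl C$. The two remaining properties were introduced in \cite{kptt2}.

\begin{defn}
An operator system $\cl S$ has the {\bf DCEP} if each inclusion $\cl S\subseteq\cl B(H)$ admits a completely positive map $\cl B(H)\to\cl S''$ which fixes every element of $\cl S$. It has the {\bf OSLLP} if, given a surjective $*$-homomorphism $q:\cl A\to\cl B$ of C*-algebras, a unital completely positive map $\phi:\cl S\to\cl B$ and a finite dimensional operator subsystem $\cl S_0\subseteq\cl S$, one can find a completely positive map $\psi:\cl S_0\to\cl A$ with $q\circ\psi=\phi|_{\cl S_0}$.
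\end{defn}

A net of completely positive maps $\cl S\to\cl B(H)$ with a common value at $1$ is bounded. It therefore has a point-weak* cluster point, which is again completely positive. We shall also need the following form of Choi's theorem on multiplicative domains \cite{ch}. Since our maps may be non-unital, we supply the proof.

\begin{lemma}\label{l_mult}
Let $\cl A$ be a C*-algebra and $\Phi:\cl A\to\cl B(H)$ be completely positive. If $u\in\cl A$ and $v\in\cl B(H)$ are unitaries with $\Phi(u)=\Phi(1)v=v\Phi(1)$, then $\Phi(au)=\Phi(a)v$ and $\Phi(ua)=v\Phi(a)$ for all $a\in\cl A$.
\end{lemma}

\begin{proof}
Let $\Phi=V^*\sigma(\cdot)V$ be a Stinespring representation, and put $W=\sigma(u)V-Vv$. Then
$$
W^*W=\Phi(1)-\Phi(u)^*v-v^*\Phi(u)+v^*\Phi(1)v=0.
$$
Thus $\sigma(u)V=Vv$, which gives the first identity. For the second, apply the first to $a^*$, $u^*$ and $v^*$, and take adjoints.
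\end{proof}

\section{Extensions into the Double Commutant}\label{s_ext}

The result of this section will be used in both directions of the main theorem. Its proof is Lance's argument for producing weak expectations \cite{la}, which appears in \cite[Theorem~7.3]{kptt2} with the commutant itself as the second tensor factor. We map $\cl C$ into the commutant instead, as in Kirchberg's criterion for the WEP (see \cite{ki93} and \cite[Theorem~3.3]{oz}), and we follow Pisier \cite{pi} in testing only on the generators. Related criteria for operator systems can be found in \cite[Section~5]{ka} and \cite[Theorem~4.1]{bh}.

\begin{prop}\label{p_ext}
Let $\cl S\subseteq\cl R$ be operator systems and $\phi:\cl S\to\cl B(H)$ be completely positive. Suppose that $\phi\cdot\pi$ is completely positive on $\cl S\otimes_{\min}\cl E$ for every $*$-homomorphism $\pi:\cl C\to\phi(\cl S)'$. Then $\phi$ extends to a completely positive map $\cl R\to\phi(\cl S)''$.
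\end{prop}

\begin{proof}
Enlarging $\cl R$, we may assume that it is a C*-algebra. Given a finite set $X=\{v_1,\dots,v_n\}$ of unitaries in $\phi(\cl S)'$, define $\pi$ by $\pi(g_i)=v_i$ for $i\leq n$ and $\pi(g_i)=1$ for $i>n$. By Arveson's theorem, $\phi\cdot\pi$ extends from $\cl S\otimes_{\min}\cl E$ to a completely positive map $\Phi$ from the spatial C*-tensor product of $\cl R$ and $\cl C$ into $\cl B(H)$. The map $\phi_X(a)=\Phi(a\otimes1)$ is a completely positive extension of $\phi$ to $\cl R$. For $i\leq n$ we have $\Phi(1\otimes g_i)=\phi(1)v_i=v_i\phi(1)$, so Lemma~\ref{l_mult} gives
$$
\phi_X(a)v_i=\Phi(a\otimes g_i)=v_i\phi_X(a),\qquad a\in\cl R.
$$
Direct the sets $X$ by inclusion. A point-weak* cluster point of $(\phi_X)$ extends $\phi$, and its range commutes with every unitary in $\phi(\cl S)'$. Its range is therefore contained in $\phi(\cl S)''$.
\end{proof}

\section{Free Unitaries, OSLLP and $(\min,\rinj)$-nuclearity}\label{s_free}

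We next show that $\cl E$ has the OSLLP and is $(\min,\rinj)$-nuclear, so that each of the three statements in the theorem can be tested on it. The first property comes from the usual unitary dilation argument; compare \cite{ki94} and \cite[Propositions 9.7 and 9.9]{kptt2}.

\begin{lemma}\label{l_free}
For any contractions $b_1,b_2,\dots$ in a C*-algebra $\cl A$, there is a unital completely positive map $\rho:\cl E\to\cl A$ with $\rho(g_i)=b_i$ for all $i$. Consequently, $\cl E$ has the OSLLP.
\end{lemma}

\begin{proof}
Take the $(1,1)$ entry of the $*$-homomorphism $\cl C\to M_2(\cl A)$ which sends $g_i$ to the unitary
$$
\begin{pmatrix} b_i&(1-b_ib_i^*)^{1/2}\\ (1-b_i^*b_i)^{1/2}&-b_i^*\end{pmatrix}.
$$
Now let $q:\cl A\to\cl B$ be a surjective $*$-homomorphism and $\phi:\cl E\to\cl B$ be unital and completely positive. Since $q$ maps the closed unit ball onto the closed unit ball, we can choose contractions $b_i$ with $q(b_i)=\phi(g_i)$. The corresponding map $\rho$ satisfies $q\circ\rho=\phi$.
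\end{proof}

The second property is a version of Kirchberg's theorem \cite{ki94}. We use the method of Farenick and Paulsen \cite{fp}, written without duals or quotients. The auxiliary system $\cl V$ below is their model for the dual of the span of $1,g_1^{\pm1},\dots,g_n^{\pm1}$. For the related multivariable form of Ando's theorem see \cite{fkp}, and for a recent quotient-free treatment of related facts see \cite{prs}.

\begin{prop}\label{p_miner}
The operator system $\cl E$ is $(\min,\rinj)$-nuclear.
\end{prop}

\begin{proof}
Let $\cl T$ be an operator system and $x\in M_m(\cl E\otimes_{\min}\cl T)^+$. By (\ref{eq_order}), it suffices to show that $x\in M_m(\cl E\otimes_{\max}I(\cl T))^+$. Put $\cl J=M_m(I(\cl T))$, and regard $x$ as a positive element of $\cl E\otimes_{\min}\cl J$. Since $x=x^*$, for some $n\geq1$ we can write
$$
x=1\otimes a_0+\sum_{i=1}^n(g_i\otimes a_i+g_i^*\otimes a_i^*),\qquad a_i\in\cl J.
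$$
Let $\cl D$ be the direct sum of $n$ copies of $M_2$, with matrix units $e^i_{rs}$ in the $i$th copy. On the operator subsystem $\cl V={\rm span}\{1,e^i_{12},e^i_{21}:1\leq i\leq n\}$, define a linear map $\theta:\cl V\to\cl J$ by
$$
\theta(1)=a_0,\qquad\theta(e^i_{12})=a_i,\qquad\theta(e^i_{21})=a_i^*.
$$

We claim that $\theta$ is completely positive. A positive element of $M_k(\cl V)$ has the form
$$
y=\Lambda\otimes1+\sum_{i=1}^n(B_i\otimes e^i_{12}+B_i^*\otimes e^i_{21}),
\qquad
\begin{pmatrix}\Lambda&B_i\\ B_i^*&\Lambda\end{pmatrix}\geq0\ \mbox{ for all } i,
$$
with $\Lambda,B_i\in M_k$. To check that $({\rm id}\otimes\theta)(y)\geq0$, we may assume that $\Lambda$ is invertible, by replacing it with $\Lambda+\epsilon I_k$ and letting $\epsilon\downarrow0$. After conjugating by $\Lambda^{-1/2}\otimes1$, we may assume that $\Lambda=I_k$. The $B_i$ are then contractions, so Lemma~\ref{l_free} provides a unital completely positive map $\rho:\cl E\to M_k$ with $\rho(g_i)=B_i$ for $i\leq n$. Hence $({\rm id}\otimes\theta)(y)=(\rho\otimes{\rm id})(x)\geq0$, as claimed.

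Since $\cl J$ is injective, $\theta$ extends to a completely positive map $\theta:\cl D\to\cl J$. The matrices
$$
U^i=\begin{pmatrix}1&g_i\\ g_i^*&1\end{pmatrix}\in M_2(\cl E),
\qquad
P^i=\begin{pmatrix}\theta(e^i_{11})&\theta(e^i_{12})\\ \theta(e^i_{21})&\theta(e^i_{22})\end{pmatrix}\in M_{2m}(I(\cl T))
$$
are positive. Using $\sum_i\theta(e^i_{11}+e^i_{22})=a_0$, we obtain
$$
x=\sum_{i=1}^n\sum_{r,s=1}^2U^i_{rs}\otimes P^i_{rs}=\sum_{i=1}^n\alpha(U^i\otimes P^i)\alpha^*,
$$
where $\alpha=(I_m\ \ 0\ \ 0\ \ I_m)$. Thus $x\in M_m(\cl E\otimes_{\max}I(\cl T))^+$.
\end{proof}

\section{The Kirchberg Conjecture for Operator Systems}\label{s_kc}

We can now prove the theorem. Conditions (1)--(4) are those of \cite[Theorem~9.1]{kptt2}. We add condition (5), a variant of one in \cite[Theorem~9.13]{kptt2}, because the implications leading back to (1) pass through it.

\begin{thm}[Kavruk--Paulsen--Todorov--Tomforde]\label{th_main}
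The following are equivalent:
\begin{enumerate}
\item $\cl C=C^*(F_\infty)$ has the WEP;
\item all $(\min,\rinj)$-nuclear operator systems are $(\linj,\comm)$-nuclear;
\item $\cl S\otimes_{\min}\cl S=\cl S\otimes_{\comm}\cl S$ for all $(\min,\rinj)$-nuclear operator systems $\cl S$;
\item all operator systems with the OSLLP have the DCEP;
\item $\cl E$ has the DCEP.
\end{enumerate}
\end{thm}

\begin{proof}
We show that (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(5)$\Rightarrow$(1) and (1)$\Rightarrow$(4)$\Rightarrow$(5). Note first that, if (1) holds, then every $*$-homomorphism $\pi$ from $\cl C$ into a von Neumann algebra $\cl M$ has a completely positive extension
\begin{equation}\label{eq_wep}
\tilde\pi:\cl B(K)\longrightarrow\cl C^{**}\longrightarrow\cl M,
\end{equation}
namely the weak expectation followed by the normal extension of $\pi$.

\smallskip

(1)$\Rightarrow$(2). Let $\cl S$ be $(\min,\rinj)$-nuclear. Since $\cl B(K)$ is its own injective envelope,
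$$
\cl S\otimes_{\min}\cl E\subseteq\cl S\otimes_{\min}\cl B(K)=\cl S\otimes_{\max}\cl B(K).
$$
Let $\cl T$ be an operator system, and let $\phi:\cl S\to\cl B(H)$ and $\psi:\cl T\to\cl B(H)$ be completely positive with commuting ranges. For any $*$-homomorphism $\pi:\cl C\to\phi(\cl S)'$, take $\tilde\pi:\cl B(K)\to\phi(\cl S)'$ as in (\ref{eq_wep}). Then $\phi\cdot\tilde\pi$ is completely positive on $\cl S\otimes_{\max}\cl B(K)$, so its restriction $\phi\cdot\pi$ is completely positive on $\cl S\otimes_{\min}\cl E$. By Proposition~\ref{p_ext}, $\phi$ has a completely positive extension $\tilde\phi:I(\cl S)\to\phi(\cl S)''$.

The ranges of $\tilde\phi$ and $\psi$ commute, so $\tilde\phi\cdot\psi$ is completely positive on $I(\cl S)\otimes_{\max}\cl T$. Hence $\phi\cdot\psi$ is completely positive on $\cl S\otimes_{\linj}\cl T$. As $\phi$ and $\psi$ were arbitrary, every $\linj$-positive matrix over $\cl S\otimes\cl T$ is $\comm$-positive. The converse is part of (\ref{eq_order}).

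\smallskip

(2)$\Rightarrow$(3). If $\cl S$ is $(\min,\rinj)$-nuclear, then $\min=\rinj$ and $\linj=\comm$ on $\cl S\otimes\cl S$. The flip turns the second identity into $\rinj=\comm$.

\smallskip

(3)$\Rightarrow$(5). By (3) and Proposition~\ref{p_miner}, $\cl E\otimes_{\min}\cl E=\cl E\otimes_{\comm}\cl E$. By the definition of $\comm$, every inclusion $\phi:\cl E\to\cl B(H)$ then satisfies the hypothesis of Proposition~\ref{p_ext}. Taking $\cl R=\cl B(H)$ there gives the DCEP.

\smallskip

(5)$\Rightarrow$(1). Choose a completely positive map $\Phi:\cl B(K)\to\cl E''=\cl C^{**}$ which fixes $\cl E$. By Lemma~\ref{l_mult}, $\Phi(ag_i^{\pm1})=\Phi(a)g_i^{\pm1}$ for all $a\in\cl B(K)$ and all $i$. Thus $\Phi$ fixes every word in the generators, and hence all of $\cl C$.

\smallskip

(1)$\Rightarrow$(4). Let $\cl S\subseteq\cl B(H)$ have the OSLLP. Let $F$ be the free group on the set of unitaries of $\cl S''$, and $q:C^*(F)\to\cl S''$ be the canonical surjection. Given a finite dimensional operator subsystem $\cl S_0\subseteq\cl S$, choose a completely positive map $\psi:\cl S_0\to C^*(F)$ such that $q\circ\psi$ fixes $\cl S_0$. The range of $\psi$ lies in the C*-subalgebra generated by a countably infinite set of free generators. These generate a retract of $F$, so the subalgebra may be identified with $\cl C$.

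Extend $\psi:\cl S_0\to\cl C\subseteq\cl B(K)$ to a completely positive map $\tilde\psi:\cl B(H)\to\cl B(K)$ by Arveson's theorem, and extend $\pi=q|_{\cl C}$ to $\tilde\pi:\cl B(K)\to\cl S''$ by (\ref{eq_wep}). Then $\tilde\pi\circ\tilde\psi:\cl B(H)\to\cl S''$ is completely positive and fixes $\cl S_0$. A point-weak* cluster point of these maps, as $\cl S_0$ increases, takes values in $\cl S''$ and fixes $\cl S$.

\smallskip

(4)$\Rightarrow$(5). This is immediate from Lemma~\ref{l_free}.
\end{proof}

\begin{remark}
{\rm The negative solution of Connes' embedding problem \cite{mip}, combined with \cite{ki93}, shows that (1) is false. This plays no part in the proof. Once it is granted, the argument above exhibits the single operator system $\cl E$ as a counterexample to each of (2), (3) and (4).}
\end{remark}

\end{document}
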